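\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\R}{\mathbb R}
\newcommand*{\GG}{\mathbb G}
\newcommand*{\FF}{\mathbb F}
\newcommand*{\HH}{\mathbb H}
\newcommand*{\e}{\mathrm e}
\newcommand*{\Aff}{\mathcal A}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\hull}{hull}

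\title{On the classification of monotone sets in Carnot groups\\ of step 2 and of type $\star$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article is devoted to the subsets of a Carnot group whose characteristic function is monotone along horizontal lines. They were classified by Cheeger and Kleiner in the first Heisenberg group, and by Morbidelli and Rigot in the groups of step~2 and rank~3. We prove that in every step-2 Carnot group such a set is, up to a part of its boundary, the positivity set of a polynomial that is affine along horizontal lines. For measurable sets the same holds in all Carnot groups of type~$\star$, whose step can be arbitrarily large. We first use the strong pliability of the generators to control how lines cross the boundary. We then reconstruct the polynomial from the crossing times, on a free lift of the group. As applications, we determine the step-2 groups in which all monotone sets are half-spaces, and we describe the continuous functions that are monotone along horizontal lines.
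\end{abstract}

\section{Introduction}

Carnot groups are the infinitesimal models of equiregular sub-Riemannian manifolds, and much of their geometry can be read on a single family of curves. These are the \emph{horizontal lines}, that is, the left translates of the one-parameter subgroups tangent to the horizontal distribution. They play the role of straight lines in the definition of convexity, in differentiation theorems and in integral formulas for the perimeter.

A set is \emph{precisely monotone} if both the set and its complement meet every horizontal line in an interval. A measurable set is \emph{monotone} if this is true, up to a null set, on almost every horizontal line. In a Euclidean space, the separation theorem shows that the nontrivial sets of either kind are essentially half-spaces. The problem studied here is to find what replaces half-spaces in a Carnot group.

Monotone sets were introduced by Cheeger and Kleiner \cite{CK10}. They proved that those of the first Heisenberg group $\HH^1$ are half-spaces, and deduced a new proof of the fact that $\HH^1$ has no bi-Lipschitz embedding into $L^1$. This classification underlies the quantitative results of \cite{CKN11,NY18,FOR20}. It was extended to the Heisenberg groups $\HH^n$ by Naor and Young \cite{NY18} and to $\HH^1\times\R$ by Morbidelli \cite{Mor20}. In other groups half-spaces are not the only examples, since $\{\phi>0\}$ is precisely monotone whenever $\phi$ is \emph{h-affine}, that is, affine along horizontal lines. Such functions are studied in \cite{LDMR23,ALD22}. Morbidelli and Rigot \cite{MR} proved that they account for all measurable precisely monotone sets in the groups of step~2 and rank~3. To our knowledge, the problem has since remained open for step-2 groups of higher rank, and no classification is known in any group of step at least~3. In an arbitrary Carnot group, Rigot \cite{Rig} proved that monotone sets locally minimize the perimeter and that, under an openness assumption on multi-exponential maps, they have precisely monotone representatives.

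Openness conditions of this kind also govern Whitney extension for horizontal curves, where they are known as \emph{pliability} \cite{JS17}. Sacchelli and Sigalotti \cite{SS18} introduced \emph{strong pliability}: a constant control may be singular for the endpoint map, but it is required to be a limit of regular controls with the same endpoint. They combined this property with lifts of the structure to prove the $C^1$ extension theorem in all step-2 sub-Riemannian manifolds. The various notions are compared in \cite{JSS25}, and recent results on pliability can be found in \cite{SZ26}.

In this paper we solve the classification problem in all Carnot groups of step~2, using a version of the strong pliability of \cite{SS18} to obtain the openness needed in one step. The proof covers the larger class of groups of \emph{type $\star$}, introduced by Marchi \cite{Mar14}, whose first layer has a basis satisfying $[X_i,[X_i,X_j]]=0$. This class contains, for instance, the groups of unipotent triangular matrices of any size. We show that, for every precisely monotone set $E$ in such a group, there is an h-affine polynomial $\phi$, unique up to a positive factor, such that
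$$
\Int E=\{\phi>0\},\qquad \overline E=\{\phi\geq 0\}.
$$
In step~2 nothing else is required of $E$. In higher step we assume $E$ to be measurable. Monotone sets are classified as well, because they turn out to have precisely monotone representatives in every Carnot group.

The first part of the argument concerns the boundary of $E$. The lines of direction $X_i$ are in general singular curves, but we prove that they are strongly pliable. It follows that such a line, unless it lies in $\partial E$, meets $\partial E$ at most once, and does so at a time that depends continuously on the line. If $\phi$ exists, this time determines $X_i\phi/\phi$. We thus obtain a continuous candidate for the logarithmic derivative of $\phi$.

The second part consists in integrating this candidate. The theorem of Cheeger and Kleiner provides a primitive on each coset of the subgroup generated by two of the $X_i$. We show that these partial primitives force the remaining integrability conditions to hold on a free Carnot group of sufficiently large step. The polynomial is constructed on this lift and then projected. The idea of recovering a linear function from its ratios along lines comes from the theory of hyperplanes in incidence geometry \cite{Ron87,Shu94}, although no result of that theory is used.

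Some hypothesis on the group is needed. The conclusion fails in the Engel group, and in rank~2 it holds only for the groups of type~$\star$. In higher rank we do not claim that type~$\star$ is necessary.

\subsection{Article walkthrough}

Section~\ref{S:prelim} fixes the notation and contains two preliminary results, on precisely monotone representatives (Proposition~\ref{P:representative}) and on interior points (Proposition~\ref{P:interior}).

In Section~\ref{S:pliability} we establish the strong pliability of the generators (Proposition~\ref{P:pliable}) and derive from it the properties of the crossing times (Propositions~\ref{P:sign} and~\ref{P:slopes}).

Section~\ref{S:classification} contains the lifting argument (Proposition~\ref{P:local}), followed by the classification of precisely monotone sets (Theorem~\ref{T:main}) and of monotone sets (Corollary~\ref{C:monotone}).

The two applications are given in Section~\ref{S:applications}. A lemma on horizontally polynomial functions is proved in the Appendix.

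\section{Carnot groups and monotone sets}\label{S:prelim}

\subsection{Carnot groups}

A \emph{Carnot group} of step $s$ and rank $m$ is a connected and simply connected Lie group $\GG$ whose Lie algebra is endowed with a decomposition $V_1\oplus\dots\oplus V_s$ such that $\dim V_1=m$, $[V_1,V_k]=V_{k+1}$ for $k<s$, $V_s\neq0$ and $[V_1,V_s]=0$. We always assume that $m\geq2$. The identity is denoted by $o$, the exponential of $X$ by $\e^X$ and the dilations by $\delta_\lambda$. Elements of the Lie algebra are identified with left-invariant vector fields. A \emph{horizontal line} of direction $X\in V_1$ is a curve $t\mapsto p\,\e^{tX}$. Measurability and null sets refer to the completed Haar measure, which is bi-invariant.

A \emph{polynomial} on $\GG$ is a polynomial in exponential coordinates. Its \emph{degree} is computed by giving weight $k$ to the coordinates of $V_k$. A derivative along $X\in V_1$ lowers the degree, and a left translation changes a polynomial only by terms of lower degree.

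\begin{lemma}\label{L:Gamma}
Let $(X_1,\dots,X_m)$ be a basis of $V_1$. There exist indices $i_1,\dots,i_N$ and a point $\tau\in\R^N$ such that the map
$$
\Gamma:\R^N\longrightarrow\GG,\qquad \Gamma(t)=\e^{t_1X_{i_1}}\cdots\e^{t_NX_{i_N}},
$$
takes the value $o$ and is a submersion at $\lambda\tau$, for every $\lambda>0$. In particular, $\Gamma$ is onto and maps neighborhoods of $0$ to neighborhoods of $o$.
\end{lemma}

\begin{proof}
Since the $X_i$ are bracket generating, some product of this form is a submersion at some point $(\tau_1,\dots,\tau_n)$; see \cite[Chapter 5]{AS04}. Append the same indices in reverse order and take $\tau=(\tau_1,\dots,\tau_n,-\tau_n,\dots,-\tau_1)$. The statement then follows from the identity $\Gamma(\lambda t)=\delta_\lambda\Gamma(t)$.
\end{proof}

We fix such a map $\Gamma$ from now on. We shall often use the following consequence of the lemma: a function on an open set whose derivatives along $X_1,\dots,X_m$ exist and vanish is locally constant.

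\begin{definition}[\cite{Mar14}]
The group $\GG$ is of \emph{type $\star$} if $V_1$ has a basis $(X_1,\dots,X_m)$ such that
\begin{equation}\label{E:star}
[X_i,[X_i,X_j]]=0,\qquad 1\leq i,j\leq m.
\end{equation}
\end{definition}

In a group of type $\star$ we always work with such a basis. For $i\neq j$, we denote by $\HH_{ij}$ the connected subgroup whose Lie algebra is generated by $X_i$ and $X_j$. By \eqref{E:star}, it is isomorphic either to $\HH^1$ or to $\R^2$.

\begin{example}
Every Carnot group of step at most $2$ is of type $\star$. So is the group of upper triangular unipotent matrices of size $m+1$, which has step $m$. In this case $X_i$ is the elementary matrix whose only nonzero entry is in position $(i,i+1)$.
\end{example}

\subsection{Horizontally affine polynomials}

\begin{definition}
A polynomial $\phi$ on $\GG$ is \emph{h-affine} if $X^2\phi=0$ for every $X\in V_1$ or, equivalently, if
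\begin{equation}\label{E:affine}
\phi(p\,\e^{X})=\phi(p)+X\phi(p),\qquad p\in\GG,\ X\in V_1.
\end{equation}
The space of h-affine polynomials is denoted by $\Aff(\GG)$.
\end{definition}

By Lemma~A in the Appendix, $\Aff(\GG)$ has finite dimension.

\begin{example}
In step at most $2$, every function that is affine in exponential coordinates is h-affine. There may be others: for the free group of step~$2$ and rank $m$, the space $\Aff(\GG)$ has dimension $2^m$ \cite{LDMR23}. For an example in step~3, consider the unipotent $4\times4$ matrices $(x_{ij})$, with
$$
X_1=\partial_{x_{12}},\qquad X_2=\partial_{x_{23}}+x_{12}\partial_{x_{13}},\qquad X_3=\partial_{x_{34}}+x_{23}\partial_{x_{24}}+x_{13}\partial_{x_{14}}.
$$
The polynomial $\phi=3x_{14}-x_{12}x_{24}-2x_{13}x_{34}+x_{12}x_{23}x_{34}$ satisfies $X_1\phi=x_{23}x_{34}-x_{24}$, $X_2\phi=-x_{12}x_{34}$ and $X_3\phi=x_{13}$. Hence $X_iX_j\phi+X_jX_i\phi=0$ for all $i,j$, and $\phi$ is h-affine.
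\end{example}

The next lemma rests on the elementary fact that, for $\alpha,\beta\in\R$,
\begin{equation}\label{E:elementary}
(1+t\alpha)(1+t\beta)\geq0\quad\text{for all }t\in\R\qquad\Longrightarrow\qquad\alpha=\beta.
\end{equation}

\begin{lemma}\label{L:unique}
If $\phi_1,\phi_2\in\Aff(\GG)\setminus\{0\}$ and $\phi_1\phi_2\geq0$ on $\GG$, then $\phi_2=c\phi_1$ for some $c>0$.
\end{lemma}

\begin{proof}
On the nonempty open set where $\phi_1\phi_2>0$, relations \eqref{E:affine} and \eqref{E:elementary} give $X\phi_1/\phi_1=X\phi_2/\phi_2$ for all $X\in V_1$. The ratio $\phi_2/\phi_1$ is therefore locally constant there. Since $\phi_1$ and $\phi_2$ are polynomials, they are proportional.
\end{proof}

\subsection{Monotone sets}

\begin{definition}[\cite{CK10}]
A set $C\subset\GG$ is \emph{h-convex} if $\{t\in\R\mid p\,\e^{tX}\in C\}$ is an interval, possibly empty, for every $(p,X)\in\GG\times V_1$. A set $E$ is \emph{precisely monotone} if both $E$ and its complement $E^c$ are h-convex. A measurable set $E$, with characteristic function $\chi_E$, is \emph{monotone} if, for almost every $(p,X)\in\GG\times V_1$, the function $t\mapsto\chi_E(p\,\e^{tX})$ agrees almost everywhere with a monotone function.
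\end{definition}

We say that $\phi$ is a \emph{defining function} of $E$ if $\phi$ is not identically zero, $\phi\geq0$ on $E$, and $\phi\leq0$ on $E^c$. The constants $1$ and $-1$ are defining functions of the two \emph{trivial} sets $\GG$ and $\emptyset$. The only classification result that we take for granted is the following.

\begin{theorem}[{\cite[Theorem 4.3]{CK10}}]\label{T:CK}
Every precisely monotone subset of $\HH^1$ has a defining function that is affine in exponential coordinates.
\end{theorem}

The same statement holds in $\R^2$, by the separation theorem for convex sets.

The next proposition reduces monotone sets to precisely monotone ones. It was proved in \cite{Rig} under an additional assumption on $\GG$. Our construction is that of a translation-invariant lifting, in the sense of \cite{IT67}.

\begin{proposition}\label{P:representative}
In any Carnot group, every monotone set coincides up to a null set with a precisely monotone set.
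\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of a monotone set. For $X\in V_1$ and $t_1<t_2<t_3$, consider the condition
\begin{equation}\label{E:between}
\min\left\{\chi(p\,\e^{t_1X}),\chi(p\,\e^{t_3X})\right\}\leq\chi(p\,\e^{t_2X})\leq\max\left\{\chi(p\,\e^{t_1X}),\chi(p\,\e^{t_3X})\right\}.
\end{equation}
By Fubini's theorem, for almost every $(X,t_1,t_2,t_3)$ it holds for almost every $p$. Since right translations act continuously on $L^1_{\mathrm{loc}}$, the same is true for \emph{every} $(X,t_1,t_2,t_3)$.

The measurable sets of density $1$ at $o$, with respect to Carnot--Carath\'eodory balls, have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $\GG$ containing all of them, and set
$$
\widetilde\chi(p)=\lim_{h\to\mathcal U}\chi(hp)\in\{0,1\}.
$$
Given $p$, $X$ and $t_1<t_2<t_3$, condition \eqref{E:between} holds at $hp$ for almost every $h$. Hence $\widetilde\chi$ satisfies it at $p$, and $\{\widetilde\chi=1\}$ is precisely monotone. Finally, apply Lebesgue's density theorem for the right-invariant distance. For almost every $p$, the set $\{h\mid\chi(hp)=\chi(p)\}$ has density $1$ at $o$, so that $\widetilde\chi(p)=\chi(p)$.
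\end{proof}

We also have to exclude that $E$ and $E^c$ are both dense. The averaging argument and the finite hull property used below go back to the regularity theory of h-convex functions; see \cite{Ric06}.

\begin{proposition}\label{P:interior}
Let $E$ be a precisely monotone subset of a Carnot group $\GG$. If $E$ is measurable, or if $\GG$ has step at most $2$, then $E$ or $E^c$ has an interior point.
\end{proposition}

\begin{proof}
\emph{The measurable case.} Up to exchanging $E$ and $E^c$, we can assume that $E$ has a density point $p_0$ for the left-invariant distance. Let $f=\chi_{E^c}$. The h-convexity of $E$ gives $f(p)\leq f(p\,\e^{X})+f(p\,\e^{-X})$ for all $p\in\GG$ and $X\in V_1$. Iterating, we get
$$
f(p)\leq\sum_{\epsilon\in\{-1,1\}^N}f\big(p\,\Gamma(\epsilon_1t_1,\dots,\epsilon_Nt_N)\big),\qquad p\in\GG,\ t\in\R^N.
$$
The polynomial map $\Gamma$ is a submersion almost everywhere. The image under $\Gamma$ of the uniform probability on $[-1,1]^N$ therefore has a density $\kappa\in L^1(\GG)$. Averaging over $t\in[-\lambda,\lambda]^N$ yields
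$$
f(p)\leq2^N\int_{\GG}f(p\,\delta_\lambda q)\,\kappa(q)\diff q,\qquad p\in\GG.
$$
The right-hand side is continuous in $p$, and is smaller than $1$ at $p_0$ if $\lambda$ is small. Thus $f=0$ near $p_0$.

\medskip
\emph{The case of step at most $2$.} Denote by $\hull F$ the smallest h-convex set containing $F$. Let $\mathcal B$ be the family of the sets contained in the hull of a finite set. It is stable under left translations, finite unions and hulls. We claim that it contains every bounded set.

Write the points of $\GG$ as $(x,z)\in V_1\times V_2$, in exponential coordinates. For $X,Y\in V_1$ and $t\in\R$, the points
$$
\e^{-Y}\e^{tX}=\left(tX-Y,\tfrac t2[X,Y]\right)\qquad\text{and}\qquad\e^{Y}\e^{-tX}=\left(Y-tX,\tfrac t2[X,Y]\right)
$$
are the ends of a horizontal segment with midpoint $(0,\frac t2[X,Y])$. As $t$ varies, each of the two points describes a horizontal line. Hence the bounded subsets of $\{0\}\times\R[X,Y]$ belong to $\mathcal B$. Next, if $A\subset\hull F$ with $F$ finite, and if $A'\in\mathcal B$ is central, then $AA'\subset\hull(FA')$, so that $AA'\in\mathcal B$. It follows that all bounded subsets of $\{0\}\times V_2$ are in $\mathcal B$. Set $\GG_k=\Span(X_1,\dots,X_k)\times V_2$. A bounded subset of $\GG_{k+1}$ is covered by segments of direction $X_{k+1}$ whose ends lie in two left translates of a bounded subset of $\GG_k$. The claim follows by induction on $k$.

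We can thus fix a finite set $F$ whose hull has an interior point. Being nilpotent, $\GG$ is amenable as a discrete group. Let $\mu$ be a right-invariant, finitely additive probability defined on all its subsets. For $q\in\GG$ set
$$
D_q=\{p\mid\chi_E(pq)\neq\chi_E(p)\}.
$$
If $q=\e^X$ with $X\in V_1$, then the sets $D_q\,\e^{nX}$, $n\in\mathbb Z$, are pairwise disjoint, because $\chi_E$ changes value at most once along a horizontal line. So $\mu(D_q)=0$. Since $D_{qq'}\subset D_q\cup D_{q'}q^{-1}$, Lemma~\ref{L:Gamma} gives $\mu(D_q)=0$ for every $q\in\GG$. Choose $p\notin\bigcup_{q\in F}D_q$. Then $pF$ is contained in $E$ or in $E^c$, and so is $p\hull F$.
\end{proof}

\section{Pliability and the boundary of a monotone set}\label{S:pliability}

\subsection{Strong pliability of the generators}

For $k\geq1$, consider the restriction of the endpoint map to the controls that are constant on $k$ equal subintervals of $[0,1]$, namely
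$$
\mathcal E_k:V_1^k\longrightarrow\GG,\qquad\mathcal E_k(Y_1,\dots,Y_k)=\e^{Y_1/k}\cdots\e^{Y_k/k}.
$$
The following is the version for piecewise constant controls of \cite[Definition 4.1]{SS18}.

\begin{definition}[Strong pliability]
A vector $X\in V_1$ is \emph{strongly pliable} if there exists $k$ such that every neighborhood of $(X,\dots,X)$ in $V_1^k$ contains a point $Y$ such that $\mathcal E_k(Y)=\e^X$ and $\mathcal E_k$ is a submersion at $Y$.
\end{definition}

In this case $\mathcal E_k$ maps every neighborhood of $(X,\dots,X)$ to a neighborhood of $\e^X$.

\begin{proposition}\label{P:pliable}
In a Carnot group of type $\star$, the vector $cX_i$ is strongly pliable for every $i$ and every $c\neq0$.
\end{proposition}

\begin{proof}
Since \eqref{E:star} is preserved by rescaling $X_i$, we can assume that $c=1$. Let $\Gamma$, $N$ and $\tau$ be as in Lemma~\ref{L:Gamma}, and set $a=\e^{X_i/N}$. For $j\neq i$, the map
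$$
\Span(X_i,X_j)^2\ni(A,B)\longmapsto\e^{A/2N}\e^{B/2N}=\exp\left(\frac{A+B}{2N}+\frac{[A,B]}{8N^2}\right)\in\HH_{ij}
$$
is a submersion at $(X_i,X_i)$. It therefore has a smooth right inverse, defined near $a$ in $\HH_{ij}$, which sends $a$ to $(X_i,X_i)$.

For each $l\in\{1,\dots,N\}$, choose $j\neq i$ such that $i_l\in\{i,j\}$. The point $a^{N-l+1}\e^{t_lX_{i_l}}a^{l-N}$ lies in $\HH_{ij}$ and equals $a$ when $t_l=0$. For $t\in\R^N$ small we can thus write
$$
a^{N-l+1}\,\e^{t_lX_{i_l}}\,a^{l-N}=\e^{Y_{2l-1}(t)/2N}\,\e^{Y_{2l}(t)/2N},
$$
where $Y(t)\in V_1^{2N}$ is smooth in $t$ and $Y(0)=(X_i,\dots,X_i)$. When these $N$ identities are multiplied, the intermediate powers of $a$ cancel, and we obtain
$$
\mathcal E_{2N}(Y(t))=\e^{X_i}\,\Gamma(t).
$$
The points $Y(\lambda\tau)$, with $\lambda>0$ small, have the required properties.
\end{proof}

\begin{remark}
The perturbation is needed. At the constant control $X_i$, the image of the differential of $\mathcal E_k$, translated to $o$, lies in $\sum_l(\ad X_i)^lV_1=V_1\oplus[X_i,V_1]$. This is a proper subspace in every group of type $\star$ of step at least $3$, and in the free groups of step $2$ and rank at least $3$.
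\end{remark}

\subsection{Crossing the boundary}

Pliability is passed on to h-convex sets through the next lemma. The argument is the one used for $\HH^1$ in \cite{CK10}, and for other groups in \cite{Mor20,MM21,MR}.

\begin{lemma}\label{L:segment}
Let $C$ be h-convex and $X$ be strongly pliable. If $p\in\overline C$ and $p\,\e^X\in\Int C$, then $p\,\e^{\theta X}\in\Int C$ for every $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Let $k$ be given by the strong pliability of $X$. For $p_0\in\GG$ and $Y\in V_1^k$, define
$$
p_l=p_{l-1}\,\e^{\theta Y_l/k},\qquad q_l=p_{l-1}\,\e^{(1-(l-1)\theta/k)Y_l},\qquad1\leq l\leq k.
$$
The point $p_l$ lies on a horizontal segment from $p_{l-1}$ to $q_l$. If $p_0=p$ and $Y=(X,\dots,X)$, then every $q_l$ equals $p\,\e^X$. By continuity, there are neighborhoods $U$ of $p$ and $\mathcal V$ of $(X,\dots,X)$ such that all the $q_l$ belong to $C$ when $p_0\in U$ and $Y\in\mathcal V$. If moreover $p_0\in C$, then h-convexity gives successively $p_1,\dots,p_k\in C$. Since $p_k=p_0\,\delta_\theta\mathcal E_k(Y)$, we have proved that
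$$
p_0\,O\subset C\quad\text{for all }p_0\in U\cap C,\qquad\text{where }O=\delta_\theta\mathcal E_k(\mathcal V).
$$
The set $O$ is a neighborhood of $\e^{\theta X}$ and does not depend on $p_0$. If $p_0\in U\cap C$ is close enough to $p$, then $p_0\,O$ is a neighborhood of $p\,\e^{\theta X}$.
\end{proof}

From here until the end of Section~\ref{SS:theorem}, $\GG$ is of type $\star$ and $E\subset\GG$ is precisely monotone. We set
$$
\sigma=\begin{cases}1&\text{on }\Int E,\\0&\text{on }\partial E,\\-1&\text{on }\Int E^c,\end{cases}\qquad\qquad\Omega=\{\sigma\neq0\}.
$$
The set $\Omega$ is open and $\sigma$ is locally constant on it.

\begin{proposition}\label{P:sign}
For every $p\in\GG$ and every $i$, the function $t\mapsto\sigma(p\,\e^{tX_i})$ is the sign of an affine function of $t$.
\end{proposition}

\begin{proof}
Call this function $\varsigma$. If $\varsigma\equiv0$ there is nothing to prove. Otherwise we can assume, up to exchanging $E$ and $E^c$, that the open set $I=\{\varsigma=1\}$ is not empty. By Proposition~\ref{P:pliable} and Lemma~\ref{L:segment}, if $\varsigma(t_1)\geq0$ and $t_2\in I$, then $I$ contains the open interval with ends $t_1$ and $t_2$. Hence $I$ is an interval and $\varsigma=-1$ outside $\overline I$. At a finite end of $I$ we have $\varsigma=0$, because $\{\varsigma=-1\}$ is open. Finally, $I$ cannot be bounded, because $E^c$ is h-convex. So $I$ is an open half-line or the whole line.
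\end{proof}

\subsection{The slopes of a monotone set}

By Proposition~\ref{P:sign} and \eqref{E:elementary}, for every $p\in\Omega$ there is a unique number $g_i(p)$ such that
\begin{equation}\label{E:slope}
\sigma(p\,\e^{tX_i})=\sigma(p)\sgn\big(1+t\,g_i(p)\big),\qquad t\in\R.
\end{equation}
We call $g_1,\dots,g_m$ the \emph{slopes} of $E$. The line of direction $X_i$ through $p$ crosses $\partial E$ at time $-1/g_i(p)$, and does not meet it if $g_i(p)=0$.

For $p\in\GG$ and $i\neq j$, the set $\{h\in\HH_{ij}\mid ph\in E\}$ is precisely monotone in $\HH_{ij}$. By Theorem~\ref{T:CK}, it has an affine defining function. We call it a \emph{slice function} of $E$ on $p\,\HH_{ij}$. Notice that it is h-affine on $\HH_{ij}$.

\begin{proposition}\label{P:slopes}
The slopes have the following properties.
\begin{enumerate}[label=\roman*.,ref=\roman*]
\item\label{I:cont} They are continuous on $\Omega$.
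\item\label{I:slice} Let $\psi$ be a slice function on $p\,\HH_{ij}$ and let $h\in\HH_{ij}$ be such that $ph\in\Omega$. Then $\psi(h)\neq0$ and
$$
g_k(ph)=\frac{X_k\psi(h)}{\psi(h)},\qquad k\in\{i,j\}.
$$
\item\label{I:serre} For all $i,j$ we have, in the sense of distributions on $\Omega$,
\begin{equation}\label{E:serre}
X_i^2g_j-2X_iX_jg_i+X_jX_ig_i=0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{I:cont}. By \eqref{E:slope}, for every $t$ the subsets $\{1+tg_i>0\}$ and $\{1+tg_i<0\}$ of $\Omega$ are open. Thus $\{g_i>c\}$ and $\{g_i<c\}$ are open for every $c\neq0$, which implies continuity.

\ref{I:slice}. We have $\sigma(ph')\psi(h')\geq0$ for all $h'\in\HH_{ij}$. In particular, the nonzero affine function $\sigma(ph)\psi$ is nonnegative near $h$, and hence positive at $h$. Taking $h'=h\,\e^{tX_k}$ and using \eqref{E:slope}, we get
$$
\big(1+t\,g_k(ph)\big)\left(1+t\,\frac{X_k\psi(h)}{\psi(h)}\right)\geq0,\qquad t\in\R,
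$$
and \eqref{E:elementary} applies.

\ref{I:serre}. The case $i=j$ is trivial, so let $i\neq j$. By \ref{I:slice}, on the intersection of $\Omega$ with a left coset of $\HH_{ij}$ we have $g_i=X_iu$ and $g_j=X_ju$, where $u=\log|\psi|$ is smooth. On this coset the left-hand side of \eqref{E:serre} equals $[X_i,[X_i,X_j]]u=0$. Given $f\in C^\infty_c(\Omega)$, an integration by parts shows that the continuous function
$$
g_j\,X_i^2f-2g_i\,X_jX_if+g_i\,X_iX_jf
$$
has zero integral on each coset, for the Haar measure of $\HH_{ij}$. Both groups being unimodular, integration over $\GG/\HH_{ij}$ shows that its integral on $\GG$ is zero.
\end{proof}

\section{The classification of monotone sets}\label{S:classification}

\subsection{Integrating the slopes on a free lift}

Equation~\eqref{E:serre} is only one of the conditions needed to solve the system $X_iu=g_i$ on $\GG$, since each relation of the Lie algebra gives such a condition. The missing ones disappear on a free group of large step.

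\begin{proposition}\label{P:local}
For every $p\in\Omega$ there exists $\phi\in\Aff(\GG)$ such that $\phi(p)=1$ and, in a neighborhood of $p$,
$$
X_i\phi=g_i\,\phi,\qquad1\leq i\leq m.
$$
\end{proposition}

\begin{proof}
After a left translation we can assume that $p=o$. We regularize a continuous function $f$ on an open subset of a Carnot group by
$$
f^n(q)=\int\rho_n(h)\,f(hq)\diff h,
$$
where the $\rho_n$ are smooth probability densities whose supports shrink to the identity. This operation commutes with left-invariant vector fields. Let $U$ be an open neighborhood of $o$, relatively compact in $\Omega$. For $n$ large, the functions $g_i^n$ are smooth on $U$ and satisfy \eqref{E:serre}. They converge uniformly on $U$ to the $g_i$.

\medskip\noindent
\emph{Step 1:} a nilpotent Lie algebra of vector fields.

Fix $n$ and consider, on $U\times\R$ with last coordinate $\theta$, the vector fields
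$$
Z_i=X_i+g_i^n\,\partial_\theta,\qquad1\leq i\leq m.
$$
If $Y,Y'$ are vector fields and $b,b'$ are functions on $U$, then
\begin{equation}\label{E:bracket}
[Y+b\,\partial_\theta,\,Y'+b'\partial_\theta]=[Y,Y']+(Yb'-Y'b)\,\partial_\theta.
\end{equation}
Applying this formula twice, and then \eqref{E:star} and \eqref{E:serre}, we find
$$
[Z_i,[Z_i,Z_j]]=[X_i,[X_i,X_j]]+\big(X_i^2g_j^n-2X_iX_jg_i^n+X_jX_ig_i^n\big)\partial_\theta=0.
$$

Let $Z$ be an iterated bracket of length $s+1$ of $Z_1,\dots,Z_m$. Since $\GG$ has step $s$, we have $Z=b\,\partial_\theta$ for some $b\in C^\infty(U)$. We now argue as for the Serre relations in \cite[Chapter 3]{Kac90}. Expand $(\ad Z_i)^{s+2}Z$ by the Leibniz rule. In each term, one of the $s+1$ letters of $Z$ receives $\ad Z_i$ at least twice, so the term vanishes. By \eqref{E:bracket}, this means that
$$
X_i^{s+2}b=0,\qquad1\leq i\leq m.
$$
By Lemma~A, $b$ is locally a polynomial of degree at most $d$, where $d$ depends only on $\GG$ and on the basis. Hence
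$$
\ad Z_{j_1}\cdots\ad Z_{j_{d+1}}Z=(X_{j_1}\cdots X_{j_{d+1}}b)\,\partial_\theta=0
$$
for all indices $j_1,\dots,j_{d+1}$. The Lie algebra generated by the $Z_i$ is therefore nilpotent, of step at most $r=s+d+1$. This bound does not depend on $n$.

\medskip\noindent
\emph{Step 2:} a primitive on the free group.

Let $\FF$ be the free Carnot group of rank $m$ and step $r$, with generators $\widetilde X_1,\dots,\widetilde X_m$. Let $\pi:\FF\to\GG$ be the homomorphism such that $\pi_*\widetilde X_i=X_i$. By Step~1, the assignment $\widetilde X_i\mapsto Z_i$ extends to a homomorphism of Lie algebras. It has the form $Y\mapsto\pi_*Y+b_Y\partial_\theta$, with $b_Y\in C^\infty(U)$. Define a $1$-form $\alpha$ on $\pi^{-1}(U)$ by setting $\alpha(Y)=b_Y\circ\pi$ for every left-invariant vector field $Y$ on $\FF$. By \eqref{E:bracket},
$$
\alpha([Y,Y'])=Y\alpha(Y')-Y'\alpha(Y),
$$
that is, $\alpha$ is closed. Fix a coordinate ball $B\subset\pi^{-1}(U)$ centered at the identity. We obtain $u_n\in C^\infty(B)$ such that
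$$
u_n(o)=0,\qquad\widetilde X_iu_n=g_i^n\circ\pi,\quad1\leq i\leq m.
$$

Apply Lemma~\ref{L:Gamma} in $\FF$. Every point of some open neighborhood $B'$ of $o$ is joined to $o$, inside $B$, by a broken line with directions $\pm\widetilde X_i$ and total duration at most $1$. Integrating along these paths, we see that $u_n$ converges uniformly on $B'$ to a continuous function $u$. The function $\Phi=\exp u$ is positive, is differentiable along the lines of direction $\widetilde X_i$, and satisfies
\begin{equation}\label{E:lifted}
\Phi(o)=1,\qquad\widetilde X_i\Phi=(g_i\circ\pi)\,\Phi\quad\text{on }B'.
\end{equation}

\medskip\noindent
\emph{Step 3:} $\Phi$ is an h-affine polynomial.

Let $q\in B'$ and $i\neq j$, and let $\psi$ be a slice function on $\pi(q)\HH_{ij}$. Denote by $\FF_{ij}$ the Carnot subgroup of $\FF$ generated by $\widetilde X_i$ and $\widetilde X_j$. By \eqref{E:lifted} and Proposition~\ref{P:slopes}.\ref{I:slice}, the function
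$$
\FF_{ij}\ni h\longmapsto\Phi(qh)/\psi(\pi(h))
$$
has zero derivative along $\widetilde X_i$ and $\widetilde X_j$ near $o$. It is thus constant near $o$. Since $\psi$ is h-affine and $q$ is arbitrary, $\Phi$ is affine along every segment in $B'$ whose direction belongs to $\Span(\widetilde X_i,\widetilde X_j)$.

On a smaller ball, the same is then true of the smooth functions $\Phi^n$, for $n$ large. They satisfy
$$
\widetilde X_i^2\Phi^n=0,\qquad(\widetilde X_i\widetilde X_j+\widetilde X_j\widetilde X_i)\Phi^n=0,\qquad1\leq i,j\leq m,
$$
so that $Y^2\Phi^n=0$ for every $Y$ in the first layer of $\FF$. By Lemma~A, they are restrictions of elements of the finite-dimensional space $\Aff(\FF)$. The same holds for their uniform limit. Hence $\Phi$ coincides near $o$ with an element of $\Aff(\FF)$, which we still denote by $\Phi$.

\medskip\noindent
\emph{Step 4:} projection onto $\GG$.

Let $h\in\ker\pi$ be close to $o$. Since $\pi(hq)=\pi(q)$, the function $q\mapsto\Phi(hq)$ solves the differential equations in \eqref{E:lifted} near $o$. Its ratio to $\Phi$ is therefore a constant $c$ near $o$, and the polynomial identity $\Phi(hq)=c\,\Phi(q)$ holds on all of $\FF$. Comparing the terms of highest degree gives $c=1$. As $\ker\pi$ is connected, $\Phi$ is invariant under all of $\ker\pi$, and we can write $\Phi=\phi\circ\pi$. In exponential coordinates $\pi$ is linear and onto, so $\phi$ is a polynomial. It is h-affine because horizontal lines of $\GG$ lift to horizontal lines of $\FF$. The required equations follow from \eqref{E:lifted}, since $\pi$ is open.
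\end{proof}

\subsection{Monotone sets are positivity sets of h-affine polynomials}\label{SS:theorem}

\begin{theorem}\label{T:main}
Let $\GG$ be a Carnot group of type $\star$ and let $E\subset\GG$ be precisely monotone. Assume that $\GG$ has step at most $2$, or that $E$ is measurable. Then there exists $\phi\in\Aff(\GG)\setminus\{0\}$, unique up to a positive factor, such that
$$
\Int E=\{\phi>0\},\qquad\overline E=\{\phi\geq0\}.
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{P:interior}, there exists a point $p_0\in\Omega$. Let $\phi$ be the polynomial given by Proposition~\ref{P:local} at $p_0$, multiplied by $\sigma(p_0)$. Denote by $\Omega'$ the set of the points having a neighborhood on which
$$
\sigma=\sgn\phi\neq0\qquad\text{and}\qquad X_k\phi=g_k\,\phi,\quad1\leq k\leq m.
$$
This set is open and contains $p_0$. We claim that
\begin{equation}\label{E:propagation}
p\in\Omega'\quad\text{and}\quad\phi(p\,\e^{tX_i})\neq0\qquad\Longrightarrow\qquad p\,\e^{tX_i}\in\Omega'.
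\end{equation}

Let $p'\in\Omega'$ be so close to $p$ that $\phi$ does not vanish at $q'=p'\e^{tX_i}$. These points $q'$ fill a neighborhood of $p\,\e^{tX_i}$. By \eqref{E:affine} and \eqref{E:slope},
$$
\sgn\phi(q')=\sgn\big(\phi(p')(1+t\,g_i(p'))\big)=\sigma(q'),
$$
and in particular $q'\in\Omega$. Now take any $j\neq i$ and a slice function $\psi$ on $p'\HH_{ij}$. By Proposition~\ref{P:slopes}.\ref{I:slice}, the ratio $\phi(p'h)/\psi(h)$ has zero derivative along $X_i$ and $X_j$ for $h\in\HH_{ij}$ near $o$. The polynomials $h\mapsto\phi(p'h)$ and $\psi$ are therefore proportional on the whole of $\HH_{ij}$. Applying Proposition~\ref{P:slopes}.\ref{I:slice} again, at $h=\e^{tX_i}$, we get $X_k\phi(q')=g_k(q')\phi(q')$ for $k\in\{i,j\}$. Since $j$ is arbitrary, \eqref{E:propagation} is proved.

Consider now any $q$ such that $\phi(q)\neq0$, and set
$$
q_l(t)=q\,\e^{t_1X_{i_1}}\cdots\e^{t_lX_{i_l}},\qquad0\leq l\leq N,\ t\in\R^N,
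$$
with the indices of Lemma~\ref{L:Gamma}. As $\Gamma$ is onto, the open set $\{t\mid q_N(t)\in\Omega'\}$ is not empty. Each function $t\mapsto\phi(q_l(t))$ is a polynomial that does not vanish at $t=0$. So we can choose $t$ such that $q_N(t)\in\Omega'$ and $\phi(q_l(t))\neq0$ for all $l$. Applying \eqref{E:propagation} $N$ times, from $q_N(t)$ back to $q_0(t)=q$, we conclude that $q\in\Omega'$.

We have shown that $\sigma=\sgn\phi$ on $\{\phi\neq0\}$. In particular, $\phi$ is a defining function of $E$. By Lemma~\ref{L:unique}, it is the only one in $\Aff(\GG)$, up to a positive factor. The construction can be started at any point of $\Omega$, and it produces a defining function that does not vanish at that point. Hence $\phi$ has no zero in $\Omega$, and $\sigma=\sgn\phi$ everywhere.
\end{proof}

\begin{corollary}\label{C:monotone}
Let $\GG$ be a Carnot group of type $\star$. A measurable set is monotone if and only if it coincides up to a null set with $\{\phi>0\}$, for some $\phi\in\Aff(\GG)\setminus\{0\}$. The map $\phi\mapsto\chi_{\{\phi>0\}}$ is a homeomorphism from the unit sphere of $\Aff(\GG)$, for any norm, onto the set of characteristic functions of monotone sets in $L^1_{\mathrm{loc}}(\GG)$.
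\end{corollary}

\begin{proof}
Each set $\{\phi>0\}$ is monotone. Conversely, a monotone set has a precisely monotone representative by Proposition~\ref{P:representative}, and this representative is measurable. Theorem~\ref{T:main} applies to it, and the zero set of $\phi$ is null. The map in the statement is injective by Lemma~\ref{L:unique} and continuous by dominated convergence. It is a homeomorphism onto its image because the sphere is compact.
\end{proof}

\subsection{The role of the bracket condition}

\begin{example}
The Engel group is $\R^4$ with the left-invariant vector fields
$$
X_1=\partial_{x_1},\qquad X_2=\partial_{x_2}+x_1\partial_{x_3}+\tfrac12x_1^2\,\partial_{x_4}.
$$
Here $[X_2,[X_2,X_1]]=0$, so only one of the relations \eqref{E:star} fails. The open set $E=\{x_4>1\}$ is one of the well-known sets with constant horizontal normal \cite{FSSC03,BLD13}. It is precisely monotone, because $\dot x_4=b\,x_1^2/2$ does not change sign along a line of direction $aX_1+bX_2$.

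Suppose that $E$ has a defining function $\phi\in\Aff(\GG)$, and choose $p=(x_1,\dots,x_4)$ with $x_4<1$ and $\phi(p)\neq0$. By \eqref{E:affine}, the open set
$$
\left\{(a,b)\mid p\,\e^{aX_1+bX_2}\in E\right\}=\left\{(a,b)\mid b\left(x_1^2+x_1a+\tfrac13a^2\right)>2(1-x_4)\right\}
$$
has an affine defining function, and is therefore convex. However, for $b>0$ small and $a$ large, it contains $(a,b)$ and $(-a,b)$ but not $(0,b)$. This is a contradiction.
\end{example}

Every Carnot group of rank $2$ and step at least $3$ has the Engel group as a quotient, and the same argument applies to the preimage of $E$. In rank~$2$, the conclusion of Theorem~\ref{T:main} thus holds exactly for the groups of type $\star$.

\section{Half-spaces and monotone functions}\label{S:applications}

In a step-2 group, we call \emph{half-space} the positivity set of a nonconstant function that is affine in exponential coordinates. We can now say exactly when the original statement of Cheeger and Kleiner remains true.

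\begin{corollary}\label{C:halfspaces}
Let $\GG$ be a Carnot group of step $2$. The following properties are equivalent.
\begin{enumerate}[label=\roman*.,ref=\roman*]
\item\label{I:half} Up to a null set, every monotone set is trivial or a half-space.
\item\label{I:bilinear} The only bilinear form $b:V_1\times V_2\to\R$ such that $b(X,[X,Y])=0$ for all $X,Y\in V_1$ is $b=0$.
\end{enumerate}
They hold if $\dim V_2\leq2$. They also hold if $[X,V_1]=V_2$ for every $X\in V_1\setminus\{0\}$, and in particular in all groups of Heisenberg type.
\end{corollary}

\begin{proof}
By Corollary~\ref{C:monotone}, property~\ref{I:half} means that all elements of $\Aff(\GG)$ are affine. The equivalence of this with property~\ref{I:bilinear} is due to \cite{LDMR23}, and we recall the argument. The horizontal lines are the curves $t\mapsto(x+tX,z+\frac t2[x,X])$. A bilinear form $b(x,z)$ is thus h-affine if and only if it satisfies the identity in~\ref{I:bilinear}. This shows that \ref{I:half} implies \ref{I:bilinear}.

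Conversely, the elements of $\Aff(\GG)$ are affine on $\{z=0\}$, by \eqref{E:affine}. Those of degree at most $2$ are therefore affine, and those that are homogeneous of degree $3$ are bilinear in $(x,z)$. Being invariant under dilations and left translations, $\Aff(\GG)$ is spanned by homogeneous polynomials and is stable under right-invariant horizontal derivatives. If it contains a non-affine element, then it contains a nonzero homogeneous element of degree at least $3$. By differentiation it contains one of degree exactly $3$, and \ref{I:bilinear} fails.

If $[X,V_1]=V_2$ for all $X\neq0$, then \ref{I:bilinear} is immediate. Finally, let $b\neq0$ satisfy the identity in~\ref{I:bilinear}. The form $\eta(X,Y,Z)=b(X,[Y,Z])$ is alternating and nonzero. Choose $X,Y,Z$ with $\eta(X,Y,Z)=1$. The functionals $b(X,\cdot)$, $b(Y,\cdot)$, $b(Z,\cdot)$ are then dual to the vectors $[Y,Z]$, $[Z,X]$, $[X,Y]$, so that $\dim V_2\geq3$.
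\end{proof}

The classification also passes from sets to functions.

\begin{corollary}\label{C:functions}
Let $\GG$ be a Carnot group of type $\star$. A continuous function $f:\GG\to\R$ is monotone along every horizontal line if and only if $f=F\circ\phi$, with $\phi\in\Aff(\GG)$ and $F:\R\to\R$ continuous and nondecreasing.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. For the converse, we can assume that $f$ is not constant. For $\inf f<c<\sup f$, the set $\{f>c\}$ is open, nontrivial and precisely monotone. By Theorem~\ref{T:main}, it equals $\{\phi_c>0\}$ for some nonconstant $\phi_c\in\Aff(\GG)$.

Fix one of these polynomials, $\phi$, and let $\phi'$ be any other. Their positivity sets are nested, so they cannot have slopes of opposite signs along a horizontal line. Thus $(X\phi)(X\phi')\geq0$ for all $X\in V_1$. On the nonempty open set where the horizontal differential of $\phi$ does not vanish, it follows that there is a smooth function $a\geq0$ such that $X\phi'=a\,X\phi$ for all $X\in V_1$. Differentiating along $X$ gives $(Xa)(X\phi)=0$. At each point we deduce that $Xa=0$ for a dense set of directions $X$, and hence for all of them. So $a$ is locally constant, and $\phi'=a\phi+b$ on $\GG$ for some constants $a>0$ and $b$.

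Every nontrivial set $\{f>c\}$ is therefore a superlevel set of $\phi$. Hence $\phi(p)\leq\phi(q)$ implies $f(p)\leq f(q)$, and $f=F\circ\phi$ with $F$ nondecreasing. Restricting to a horizontal line on which $\phi$ is not constant shows that $F$ is defined and continuous on $\R$.
\end{proof}

\section*{Appendix}

The following lemma is a local form, for smooth functions, of a theorem of Antonelli and Le Donne \cite{ALD22}. It holds in every Carnot group.

\begin{lemmaA}
Let $\GG$ be a Carnot group, $(X_1,\dots,X_m)$ be a basis of $V_1$, and $k\geq1$. There exists an integer $d$ with the following property. If $U\subset\GG$ is open and $f\in C^\infty(U)$ satisfies $X_i^kf=0$ for $1\leq i\leq m$, then on each connected component of $U$ the function $f$ is a polynomial of degree at most $d$.
\end{lemmaA}

\begin{proof}
Denote by $\mathcal P_k$ the space of such functions on $U$. In the identity
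$$
X_i^nX_j=\sum_{l=0}^n\binom nl\big((\ad X_i)^lX_j\big)X_i^{n-l},
$$
the terms with $l\geq s$ vanish. Taking $n=k+s-1$, we see that $X_j\mathcal P_k\subset\mathcal P_{k+s-1}$. For $f\in\mathcal P_k$ we thus have, locally,
$$
f(q\,\e^{tX_j})=\sum_{l=0}^{k-1}\frac{t^l}{l!}\,X_j^lf(q),\qquad\text{with }X_j^lf\in\mathcal P_{ks}.
$$
Let $p\in U$. We apply this expansion to the $N$ factors of $\Gamma$ in turn, starting from the last one. It shows that $t\mapsto f(p\,\Gamma(t))$ is, near $0$, a polynomial in $t$ whose degree is bounded by a number $d$ depending only on $k$, $s$ and $N$.

Let $P$ be the sum of the monomials of weighted degree at most $d$ in the Taylor series of $q\mapsto f(pq)$ at $o$. Each coordinate of weight $w$ of $\Gamma(t)$ is a homogeneous polynomial of degree $w$ in $t$. Hence $P\circ\Gamma$ has degree at most $d$, and
$$
f(p\,\Gamma(t))-P(\Gamma(t))=O(|t|^{d+1}).
$$
Near $0$ this difference is a polynomial of degree at most $d$, so it vanishes. By Lemma~\ref{L:Gamma}, $f(pq)=P(q)$ for $q$ near $o$. Thus $f$ is locally a polynomial of degree at most $d$, and this polynomial is the same throughout a connected component of $U$.
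\end{proof}

\end{document}
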